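\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eop}{\hfill\rule{0.2cm}{0.2cm}\medskip}

\begin{document}
\title{Liouville type theorems for the steady Navier-Stokes equations beyond Galdi's exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish three Liouville type theorems for steady Navier-Stokes flows which possess a stream
function. The first two concern solutions with finite Dirichlet integral in an exterior domain, either
plane or axially symmetric without swirl. We prove the energy equality, and hence the triviality of
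solutions with zero data, if $v\in L^8$ in the plane and if $v\in L^{\frac{14}3}$ in space. The classical
exponents are $6$ and $\frac92$. We reach the same conclusion if the vorticity decays like
$|x|^{-\beta}$ for any $\beta>\frac n2$, that is, at any power rate which makes the Dirichlet
integral converge. The third theorem says that an axially symmetric solution in $\R^3$, with
arbitrary swirl, which tends to a non-zero constant is itself constant. No integrability and no rate of
convergence are assumed there.

\smallskip
\noindent{\bf keywords:} steady Navier-Stokes equations, Liouville type theorems, exterior domains,
energy equality
\end{abstract}

\section{Introduction}

Let $n=2$ or $3$, and let $\Omega$ be either $\R^n$ or a smooth exterior domain in $\R^n$. We study
smooth solutions in $\overline\Omega$ of
$$
(NS)\left\{\aligned
(v\cdot\nabla)v&=-\nabla p+\Delta v,\\
\dv v&=0 .
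\endaligned\right.
$$
A solution is called a $D$-solution if
\begin{equation}\label{D}
v(x)\to0\quad\text{as}\quad|x|\to+\infty,\qquad\int_\Omega|\nabla v|^2dx<+\infty .
\end{equation}
Its pressure then has a limit at infinity (\cite{GW} for $n=2$, \cite[Theorem X.5.1]{Gal} for $n=3$).
We take this limit to be zero, so that the head pressure $Q=\frac12|v|^2+p$ also tends to zero.

The Liouville problem asks whether a $D$-solution vanishing on $\partial\Omega$ must be zero. The
difficulty is to exclude a flux of energy through infinity, that is, to prove the {\it energy equality}
\begin{equation}\label{EE}
\int_{\{|x|>R\}}|\nabla v|^2dx=\int_{\{|x|=R\}}\big(v\cdot\partial_\nu v-Q\,v\cdot\nu\big)\,dS,
\qquad \nu=-\frac{x}{|x|},
\end{equation}
for large $R$. Indeed, if $v=0$ on $\partial\Omega$, then \eqref{EE} and the energy identity in
$\Omega\cap B_R$ add up to $\int_\Omega|\nabla v|^2dx=0$. The problem is open in $\R^3$ and in
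exterior domains of both dimensions. In a plane exterior domain the positive answer was conjectured by
Amick \cite{Ami}, and it is tied to the existence of flows past an obstacle at large Reynolds numbers
(see \cite[Chapter XII]{Gal}). For the role of the energy relation in three dimensions we refer to
\cite[Chapter X]{Gal} and \cite{Gal2}.

Galdi's cut-off argument \cite[Theorem X.9.5]{Gal} yields \eqref{EE} when $v\in L^{\frac{3n}{n-1}}$.
This is $L^6$ in the plane and $L^{\frac92}$ in space, and it corresponds to the decay rates
$|x|^{-\frac{n-1}3}$ for the velocity and $|x|^{-\frac{n+2}3}$ for the vorticity. In $\R^3$ Chae and
Wolf \cite{CW} weakened the $L^{\frac92}$ condition by a logarithm, and criteria of the same scaling in
cylindrical geometry are found in \cite{Wan,Zha,WY}. Recently Wu \cite{Wu} lowered the vorticity rate in
$\R^3$ from $\frac53$ to $\frac{300}{187}$, using that $Q\le0$ in the whole space. As he points out, no
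criterion of the form $v\in L^q$ with $q>\frac92$ is known there. For plane flows and for axially
symmetric flows without swirl the problem is solved in the whole space \cite{GW,KNSS,KPR}. Those proofs
break down in the presence of an obstacle, because the boundary produces vorticity and $Q$ may change
sign. For exterior flows we know of no criterion which improves on Galdi's exponent by a power, even in
these two classes.

Our first two theorems give such criteria. They apply under the following assumption.
\begin{itemize}
\item[(S)] Either $n=2$ and the flux of $v$ through large circles is zero, or $n=3$ and $v$ is axially
symmetric without swirl.
\end{itemize}
No symmetry is required in the plane, and the flux condition is automatic if $v=0$ on $\partial\Omega$.

\begin{thm}\label{thm1}
Let $v$ be a $D$-solution satisfying {\rm(S)}. Suppose that
\begin{equation}\label{Lq}
v\in L^8(\Omega)\quad\text{if}\quad n=2,\qquad\qquad v\in L^{\frac{14}3}(\Omega)\quad\text{if}\quad n=3 .
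\end{equation}
Then \eqref{EE} holds. In particular, if $v=0$ on $\partial\Omega$, then $v\equiv0$.
\end{thm}

The second theorem deals with pointwise conditions.

\begin{thm}\label{thm2}
Let $v$ be a $D$-solution satisfying {\rm(S)}. The conclusions of Theorem \ref{thm1} remain true if
\eqref{Lq} is replaced by one of the following conditions as $|x|\to+\infty$.
\begin{itemize}
\item[{\rm(i)}] $|v(x)|=O(|x|^{-\alpha})$, where $\alpha>\frac14$ if $n=2$ and $\alpha>\frac58$ if $n=3$.
\item[{\rm(ii)}] $|\curl v(x)|=O(|x|^{-\beta})$, where $\beta>\frac n2$.
\end{itemize}
\end{thm}

\noindent{\bf Remark 1.1. } The function $|x|^{-\beta}$ is square integrable at infinity exactly when
$\beta>\frac n2$. Thus (ii) covers the whole range between the classical rate $\frac{n+2}3$ and the
scaling of the Dirichlet integral. The proof of \eqref{EE} uses (NS) only near infinity. It therefore
allows boundary data and compactly supported forces of any size, subject to (S).

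\medskip
\noindent{\bf Remark 1.2. } We measure the flux of energy on the sets $\{|Q|\sim t\}$, as in
\cite{Cha,CW}, and we show that it cannot be carried by streamlines on which the stream function $\psi$
is much smaller than $1/t$. For this we count the level curves of the vorticity and use Amick's
observation \cite{Ami} that $Q-\omega\psi$ is monotone along them. The remaining streamlines are
removed by a cut-off in $\psi$, which the convection term does not see. A truncation of the stream
function was used for a different plane problem in \cite{DNY}.

\medskip
A weight depending on $\psi$ is also effective when swirl is present. For a non-zero limit at infinity
the classical Liouville theorem in $\R^3$ requires a finite Dirichlet integral \cite[Chapter X]{Gal}.
The theorem of \cite{KNSS} for bounded axially symmetric flows with swirl requires $|v|\le C/r$, where
$r$ is the distance to the axis. Our last result needs neither integrability nor a rate.

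\begin{thm}\label{thm3}
There is an absolute constant $\eps_0>0$ with the following property. Let
$v=v_re_r+v_\theta e_\theta+v_ze_z$ be a bounded smooth axially symmetric solution to (NS) in $\R^3$.
Suppose that for some $\lambda\ne0$ and all sufficiently large $r$
\begin{equation}\label{near}
\sup_{z\in\R}\big(|v_r(r,z)|+|v_z(r,z)-\lambda|\big)\le\eps_0|\lambda| .
\end{equation}
Then $v$ is constant. In particular, a smooth axially symmetric solution in $\R^3$ with
$v(x)\to v_\infty\neq0$ as $|x|\to+\infty$ is identically equal to $v_\infty$.
\end{thm}

\noindent{\bf Remark 1.3. } We do not settle the Liouville problem under \eqref{D} alone, either in
$\R^3$ or in exterior domains. Nor do we improve the exponent $\frac92$ for three dimensional flows
outside the class (S).

\section{Proof of the main theorems}

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on the solution and on fixed exponents, but
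not on the parameters $t,L,\rho,M$ introduced below. We fix an even function $\sigma\in C_c^\infty(\R)$,
non-increasing on $[0,\infty)$, with $\sigma=1$ on $[-1,1]$ and $\sigma=0$ outside $(-2,2)$. We set
$\sigma_t(s)=\sigma(s/t)$.

\subsection{Proof of Theorem 1.1}

In this subsection and the next, $v$ is a $D$-solution satisfying (S). It is real analytic in $\Omega$.
By the interior estimates for (NS), all derivatives of $v$ and $p$ tend to zero at infinity. We have
$\nabla Q=0$ almost everywhere on $\{Q=0\}$. By Fubini's theorem we can therefore choose $R_0$ such that
$E=\{|x|>R_0\}$ satisfies $\overline E\subset\Omega$ and
\begin{equation}\label{R0}
\int_{\partial E}\sigma_t(Q)|\nabla Q|\,dS\to0\quad\text{as}\quad t\to0 .
\end{equation}
All sets below are subsets of $E$, and $\nu$ is the outer normal of $E$.

To treat both dimensions together, we set $y=(x_1,x_2)$ and $r\equiv1$ if $n=2$. If $n=3$, we let
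$y=(r,z)$ be the coordinates of the meridian half-plane. Components and the derivatives
$\partial_1,\partial_2$ refer to $y$, and $\nabla^\perp=(-\partial_2,\partial_1)$. The operators
$\Delta$ and $\dv$ and the measure $dx$ are those of $\R^n$. By (S) there is a single-valued smooth
stream function $\psi$ on $\overline E$ with
$$
v=r^{-1}\nabla^\perp\psi,\qquad\text{so that}\qquad v\cdot\nabla\psi=0,\quad|\nabla\psi|=r|v| .
$$
We define
$$
\omega=\partial_1v_2-\partial_2v_1,\qquad\xi=\frac\omega r,\qquad\varphi=\psi+2(n-2)y_2 .
$$
The function $\xi$ is analytic, also across the axis, and tends to zero at infinity. Since
$\Delta v=r^{-1}\nabla^\perp(r^2\xi)$, the system (NS) reads
\begin{equation}\label{gradQ}
\nabla Q=\xi\nabla\psi+\Delta v=\xi\nabla\varphi+r\nabla^\perp\xi .
\end{equation}
We need two equations for $Q$. The first is the well-known identity
\begin{equation}\label{eqQ}
\Delta Q-v\cdot\nabla Q=\omega^2 .
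\end{equation}
The second is
\begin{equation}\label{eqQ2}
\Delta Q=\frac{\nabla\xi\cdot\nabla Q}{\xi}+\omega^2+\frac{2(n-2)}r\,\partial_1Q
\qquad\text{where}\quad\xi\ne0 .
\end{equation}
Indeed, \eqref{gradQ} gives $\Delta Q=\nabla\xi\cdot\nabla\psi+\xi\Delta\psi$ and
$\nabla\xi\cdot\nabla Q=\xi\nabla\xi\cdot\nabla\varphi$. For $n=2$ this is \eqref{eqQ2}. For $n=3$ we
use in addition $\Delta\psi=r\omega+2v_z$ and $\partial_rQ=r(\xi v_z-\partial_z\xi)$.

We record two elementary bounds. The velocity is bounded, and it belongs to $L^6$ if $n=3$. Hence
H\"older's inequality gives
\begin{equation}\label{ann}
\frac1\rho\int_{\{\rho<|x|<2\rho\}}|v||\nabla v|\,dx\to0\quad\text{as}\quad\rho\to+\infty .
\end{equation}
Next let $n=3$, let $r$ be large, and let $K$ be the meridian disc with centre $(r,z)$ and radius $r/2$.
For $s>2$ we have $\int_K(|\nabla v|^s+|v|^6)\,dy\lesssim r^{-1}$. Morrey's inequality on $K$ then gives
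$|v(r,z)|\lesssim r^{1-\frac3s}+r^{-\frac12}$. Taking $s$ close to $2$, we get
\begin{equation}\label{rv}
r|v|\lesssim|x|^{\frac12+\eps}\qquad\text{for every}\quad\eps>0\qquad(n=3).
\end{equation}

\begin{lem}\label{lem1}
For all $t>0$
\begin{equation}\label{lev}
\int_{\{|Q|\le2t\}}|\nabla Q|^2dx\lesssim t .
\end{equation}
Moreover, the limit
\begin{equation}\label{def}
\mathcal D=\lim_{t\to0}\int_E\sigma_t'(Q)|\nabla Q|^2dx
\end{equation}
exists, and \eqref{EE} holds if $\mathcal D=0$.
\end{lem}

\noindent{\bf Proof } Let $f$ be a Lipschitz function vanishing near $0$, and let $F(s)=\int_0^sf$.
Then $f(Q)$ has bounded support. Multiplying \eqref{eqQ} by it, we obtain
\begin{equation}\label{test}
\int_Ef'(Q)|\nabla Q|^2dx+\int_Ef(Q)\omega^2dx
=\int_{\partial E}\big(f(Q)\partial_\nu Q-F(Q)\,v\cdot\nu\big)\,dS .
\end{equation}
Take $f$ odd with $f'=t^{-1}{\bf 1}_{\{t<|s|<2t\}}$. Since $|f|\le1$, we get
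$\int_{\{t<|Q|<2t\}}|\nabla Q|^2dx\lesssim t$. Summing over dyadic values of $t$ proves \eqref{lev}.

Now take $f=1-\sigma_t$. Almost everywhere on $\{Q=0\}$ we have $\nabla Q=0$ and $\Delta Q=0$, and
hence $\omega=0$ by \eqref{eqQ}. Thus
\begin{equation}\label{om}
\int_{\{|Q|\le2t\}}\omega^2dx\to0\quad\text{as}\quad t\to0 .
\end{equation}
From \eqref{test}, \eqref{om} and \eqref{R0} we see that the limit \eqref{def} exists and that
$$
\mathcal D=\int_E\omega^2dx-\int_{\partial E}\big(\partial_\nu Q-Q\,v\cdot\nu\big)\,dS .
$$
We have $|\nabla v|^2=\omega^2+\dv((v\cdot\nabla)v)$ and
$\partial_\nu Q=v\cdot\partial_\nu v+(\Delta v-(v\cdot\nabla)v)\cdot\nu$. Also
$\int_{\partial E}\Delta v\cdot\nu\,dS=0$, because $\Delta v$ is a curl. In view of \eqref{ann},
$\mathcal D$ is therefore the difference of the two sides of \eqref{EE} for $R=R_0$. By the energy
identity on an annulus, this difference does not depend on $R$. \eop

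The next lemma is the place where the two dimensional topology enters.

\begin{lem}\label{lem2}
For all $t,L>0$ and every Borel function $h\ge0$
\begin{equation}\label{key}
\int_{\{|Q|\le2t,\ |\varphi|\le3L\}}h(\xi)|\nabla\xi|^2dx
\lesssim\int_{\{|s|\le\|\xi\|_{L^\infty(E)}\}}h(s)\,(t+L|s|)\,ds .
\end{equation}
\end{lem}

\noindent{\bf Proof } The restriction of $\xi$ to the circle $|y|=R_0$ is analytic. Hence there is a
number $N$ such that it takes every value, with at most one exception, at most $N$ times. By Sard's
theorem almost every $s\neq0$ is a regular value of $\xi$ and of this restriction. For such $s$ the set
$\{\xi=s\}$ in the $y$-domain is a compact union of disjoint smooth curves. At most $N$ of them meet
$\partial E$.

We claim that at most one of them does not meet $\partial E$. The function $\xi$ solves
$$
\Delta\xi+\frac{2(n-2)}r\,\partial_1\xi-v\cdot\nabla\xi=0 .
$$
For $n=3$ the first two terms form the Laplacian of $\R^5$. So $\xi$ obeys the maximum and minimum
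principles on bounded open subsets of $E$, axially symmetric ones if $n=3$. A curve which does not meet
$\partial E$ corresponds to a closed hypersurface in $E$. Suppose this hypersurface does not enclose the
ball $B_{R_0}$, or that there are two such hypersurfaces enclosing it. In both cases we find a bounded
open subset of $E$ on whose boundary $\xi=s$. Then $\xi\equiv s$ in this set, which is impossible for a
regular value. This proves the claim.

Along each of these at most $N+1$ curves let $\tau=\nabla^\perp\xi/|\nabla\xi|$ be the unit tangent. By
\eqref{gradQ},
$$
\partial_\tau(Q-s\varphi)=r|\nabla\xi| ,
$$
so $Q-s\varphi$ is strictly increasing along the curve. Where $|Q|\le2t$ and $|\varphi|\le3L$, its
absolute value is at most $2t+3L|s|$. Therefore
$$
\int_{\{\xi=s,\ |Q|\le2t,\ |\varphi|\le3L\}}r|\nabla\xi|\,d\mathcal H^1(y)\le2(N+1)(2t+3L|s|) .
$$
Since $dx$ is a constant multiple of $r\,dy$, the co-area formula gives \eqref{key}. \eop

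The following criterion is the basis of both Theorem \ref{thm1} and Theorem \ref{thm2}.

\begin{pro}\label{pro1}
Suppose there are sequences of positive numbers $t=t_k\to0$, $L=L_k$ and $\rho=\rho_k$ such that, with
$\ell=\log\frac1t$ and as $k\to\infty$,
\begin{align}
&tL\ell^2\ge1\quad\text{and}\quad tL\ell\to0,\label{a}\\
&t\rho^2\to+\infty,\quad\text{and}\quad\rho\le t^{\delta-1}\ \text{ for a fixed }\delta>0\text{ if }n=3,
\label{b}\\
&\frac1\rho\int_{\{|Q|>t,\ |x|>\rho\}}|Q||v|\,dx\to0,\label{c}\\
&\frac1L\int_{\{|Q|>t,\ |\psi|<2L,\ |x|<2\rho\}}r|\omega||v|^2dx\to0 .\label{d}
\end{align}
Then $\mathcal D=0$.
\end{pro}

\noindent{\bf Proof } We fix $M\ge1$ and set
$$
a=\frac{Mt}L,\qquad\chi=\sigma_L(\psi),\qquad\zeta=\sigma_\rho(|x|),\qquad\eta=\chi\zeta,
\qquad g=1-\sigma_a(\xi).
$$
Both $L$ and $\rho$ tend to infinity, so $\eta=1$ near $\partial E$ for large $k$. If $n=3$, then
\eqref{a} and \eqref{b} give
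\begin{equation}\label{rho}
\rho=o(L),\qquad t\rho\log\rho\to0 .
\end{equation}
Hence, in both dimensions and for large $k$,
\begin{equation}\label{supp}
|\varphi|\le3L\quad\text{and}\quad r\le L\qquad\text{on}\quad\{|\psi|\le2L,\ |x|\le2\rho\}.
\end{equation}
We split the integral in \eqref{def} as $I_1+I_2+I_3$, according to
$1=(1-\eta)+\eta(1-g)+\eta g$. Note that $|\xi||\nabla\psi|^2=r|\omega||v|^2$ is the integrand in
\eqref{d}.

\medskip
\noindent{\it Estimate of $I_1$. } Let $f(s)=(1-\sigma_t(s))\operatorname{sign}s$ and $F(s)=\int_0^sf$.
Then $f'=|\sigma_t'|$, $|f|\le1$ and $|F(s)|\le|s|$, and both $f$ and $F$ vanish on $[-t,t]$. We
multiply \eqref{eqQ} by $f(Q)(1-\eta)$, which has compact support in $E$. Since $v\cdot\nabla\chi=0$,
\begin{align*}
|I_1|&\le\int_Ef'(Q)(1-\eta)|\nabla Q|^2dx\\
&=\int_Ef(Q)\nabla\eta\cdot\nabla Q\,dx-\int_Ef(Q)(1-\eta)\omega^2dx
-\int_EF(Q)\chi\,v\cdot\nabla\zeta\,dx .
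\end{align*}
The second integral on the right tends to zero by dominated convergence, and the third by \eqref{c}. In
the first we insert $\nabla Q=\xi\nabla\psi+\Delta v$. The contribution of $\xi\nabla\psi$ is bounded by
a constant times
$$
\frac1L\int_{\{|Q|>t,\ |\psi|<2L,\ |x|<2\rho\}}|\xi||\nabla\psi|^2dx
+\frac1\rho\int_{\{\rho<|x|<2\rho\}}|\omega||v|\,dx ,
$$
which tends to zero by \eqref{d} and \eqref{ann}. For the contribution of $\Delta v=-\curl\curl v$ we
integrate by parts and use \eqref{lev}:
$$
\Big|\int_Ef(Q)\nabla\eta\cdot\Delta v\,dx\Big|\le\int_E|\omega||\nabla f(Q)||\nabla\eta|\,dx
\lesssim t^{-\frac12}\Big(\frac1L\sup_{|x|\le2\rho}r|v|+\frac1\rho\Big).
$$
Here $t^{-\frac12}\rho^{-1}\to0$ and $t^{-\frac12}L^{-1}\le t^{\frac12}\ell^2$. The supremum is bounded
if $n=2$. If $n=3$, it is $\lesssim t^{-\frac12+\frac\delta4}$ by \eqref{rv} and \eqref{b}. Thus
$I_1\to0$.

\medskip
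\noindent{\it Estimate of $I_2$. } Let $A=\{t<|Q|<2t,\ |\psi|<2L,\ |x|<2\rho,\ |\xi|<2a\}$. By
\eqref{gradQ},
$$
|I_2|\lesssim\frac1t\int_A\xi^2|\nabla\psi|^2dx+\frac{n-2}t\int_A\xi^2dx+\frac1t\int_Ar^2|\nabla\xi|^2dx .
$$
The first term is at most $\frac{2M}L\int_A|\xi||\nabla\psi|^2dx$, which tends to zero by \eqref{d}. The
second occurs only for $n=3$, and by \eqref{rho} it is
$$
\lesssim\frac{a^2\rho^3}t=M^2t\rho\,\frac{\rho^2}{L^2}\to0 .
$$
By \eqref{supp} and Lemma \ref{lem2}, the third term is
$$
\lesssim\frac{L^2}t\,a(t+La)\le2M^2tL\to0 .
$$
Thus $I_2\to0$.

\medskip
\noindent{\it Estimate of $I_3$. } Let $B=\{|Q|\le2t,\ |\psi|\le2L,\ |x|\le2\rho,\ |\xi|\ge a\}$. We
write $I_3=\int_E\eta g\,\nabla\sigma_t(Q)\cdot\nabla Q\,dx$ and integrate by parts. The boundary term
tends to zero by \eqref{R0}, and so
\begin{equation}\label{I3}
|I_3|\le o(1)+\int_B\Big(|\Delta Q|+\big(|\nabla g|+|\nabla\chi|+|\nabla\zeta|\big)|\nabla Q|\Big)dx .
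\end{equation}
On $B$ we have $|\nabla g|\lesssim|\nabla\xi|/|\xi|$ and $|\nabla\zeta|\lesssim1/\rho$. Solving
\eqref{gradQ} for $\nabla\psi$ and using \eqref{rho} and \eqref{supp}, we also find
$$
|\nabla\chi|\lesssim\frac{|\nabla\psi|}L\lesssim\frac{|\nabla Q|}{La}+\frac{|\nabla\xi|}{|\xi|}+\frac1\rho .
$$
We insert these bounds and \eqref{eqQ2} into \eqref{I3}, and obtain
\begin{align*}
|I_3|&\lesssim o(1)+\frac1{La}\int_B|\nabla Q|^2dx+\int_B\frac{|\nabla\xi|}{|\xi|}|\nabla Q|\,dx
+\int_B\omega^2dx\\
&\qquad+\frac1\rho\int_B|\nabla Q|\,dx+(n-2)\int_B\frac{|\partial_1Q|}r\,dx\\
&=:o(1)+J_1+J_2+J_3+J_4+J_5 .
\end{align*}
By \eqref{lev} we have $J_1\lesssim t/(La)=1/M$. Since $a\ge t^2$ for large $k$, Lemma \ref{lem2} gives
$$
\int_B\frac{|\nabla\xi|^2}{\xi^2}\,dx\lesssim\frac ta+L\ell\lesssim L\ell .
$$
Hence $J_2\lesssim(tL\ell)^{\frac12}\to0$ by the Cauchy-Schwarz inequality, \eqref{lev} and \eqref{a}.
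Next, $J_3\to0$ by \eqref{om}, and $J_4\lesssim(t\rho^{n-2})^{\frac12}\to0$ by \eqref{lev} and
\eqref{rho}. Finally let $n=3$. On $\{r<1/\rho\}$ we use $|\partial_rQ|\lesssim r$, which holds because
$Q$ is axially symmetric with bounded second derivatives. On $\{r\ge1/\rho\}$ we use \eqref{lev}. This
gives
$$
J_5\lesssim\frac1\rho+(t\rho\log\rho)^{\frac12}\to0 .
$$

Altogether $|\mathcal D|\lesssim1/M$. Since $M$ is arbitrary, $\mathcal D=0$. \eop

The logarithm in \eqref{a} costs nothing under an integral hypothesis. This follows from a pigeonhole
argument like the one behind the logarithmic improvement in \cite{CW}.

\begin{cor}\label{cor1}
Let $\rho=\rho(t)$ satisfy \eqref{b} and \eqref{c} as $t\to0$. Suppose there is $I\in L^1(0,1)$ with
$$
\int_{\{|Q|>t,\ |x|<2\rho(t)\}}r|\omega||v|^2dx\le I(t),\qquad0<t<1 .
$$
Then $\mathcal D=0$.
\end{cor}

\noindent{\bf Proof } The function $1/(t\log\frac1t)$ is not integrable at $0$. Hence
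$\theta:=t\ell I(t)\to0$ along some sequence $t\to0$. We take $L=\max\{\sqrt\theta,1/\ell\}/(t\ell)$.
Then \eqref{a} holds, and $I(t)/L\le\sqrt\theta$ gives \eqref{d}. \eop

It remains to pass from the velocity to the pressure.

\begin{lem}\label{lem3}
If $v\in L^q(E)$ for some $4<q<\infty$, then $Q\in L^{\frac q2}(E)$. If $n=3$ and
$|v|\lesssim|x|^{-\alpha}$ with $\frac12<\alpha<1$, then $|Q|\lesssim|x|^{-2\alpha}\log(2+|x|)$.
\end{lem}

\noindent{\bf Proof } Let $\vartheta\in C^\infty(\R^n)$ be supported in $E$ and equal to $1$ near
infinity. In Cartesian coordinates, the function
$h=\Delta(\vartheta p)+\partial_i\partial_j(\vartheta v_iv_j)$ is smooth with compact support. Its
integral is the flux of $\nabla p+(v\cdot\nabla)v=\Delta v$ through a large sphere, which is zero.
Therefore the Newtonian potential of $h$ is $O(|x|^{1-n})$, and
$$
\vartheta p=\mathcal R_i\mathcal R_j(\vartheta v_iv_j)+O(|x|^{1-n}),
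$$
where $\mathcal R_i$ are the Riesz transforms. No harmonic term occurs, since its mean values over large
balls would tend to zero. The first assertion now follows from the Calder\'on-Zygmund inequality.

For the second we split the singular integral at a distant point $x$ into three parts. The distances
less than $|x|^{-2}$ contribute $O(|x|^{-2})$, since $\vartheta v_iv_j$ is Lipschitz. The distances
between $|x|^{-2}$ and $|x|/2$ contribute $O(|x|^{-2\alpha}\log|x|)$. The rest, together with the local
term, contributes $O(|x|^{-2\alpha})$. \eop

\noindent{\bf Proof of Theorem 1.1 } By Lemma \ref{lem1} it suffices to verify the hypotheses of
Corollary \ref{cor1}.

Let $n=2$. Then $Q\in L^4(E)$. We choose $\rho(t)\ge1/t$ so large that $|Q|<t$ for $|x|>\rho(t)$. Then
\eqref{b} and \eqref{c} are obvious. The function $I(t)=\int_{\{|Q|>t\}}|\omega||v|^2dx$ satisfies
$$
\int_0^1I(t)\,dt\le\int_E|Q||\omega||v|^2dx\le\|Q\|_{L^4}\|\omega\|_{L^2}\|v\|_{L^8}^2<+\infty .
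$$

Let $n=3$. Then $Q\in L^{\frac73}(E)$. By H\"older's inequality, both $|Q|^{\frac{11}6}|v|$ and
$|Q|^{\frac13}|v|^4$ are integrable. We take $\rho(t)=t^{-\frac56}$, so that \eqref{b} holds. Moreover,
$$
\frac1\rho\int_{\{|Q|>t,\ |x|>\rho\}}|Q||v|\,dx\le\int_{\{|x|>\rho\}}|Q|^{\frac{11}6}|v|\,dx\to0 ,
$$
which is \eqref{c}. We may take $I(t)=2t^{-\frac56}\int_{\{|Q|>t\}}|\omega||v|^2dx$, and
$$
\int_0^1I(t)\,dt\le12\int_E|Q|^{\frac16}|\omega||v|^2dx
\le12\,\|\omega\|_{L^2}\Big(\int_E|Q|^{\frac13}|v|^4dx\Big)^{\frac12}<+\infty .
$$

Thus \eqref{EE} holds in both cases. If $v=0$ on $\partial\Omega$, then $\nabla v=0$ as explained in the
introduction, and so $v\equiv0$. \eop

\subsection{Proof of Theorem 1.2}

We begin with an observation for $n=3$. If $|v|\lesssim|x|^{-\alpha}$ with $\frac12<\alpha<1$, then
Lemma \ref{lem3} provides $\delta\in(0,\frac12)$ such that, for small $t$,
\begin{equation}\label{out}
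|Q(x)|<t\qquad\text{for}\quad|x|>\rho(t):=t^{\delta-1}.
\end{equation}
This $\rho(t)$ satisfies \eqref{b} and \eqref{c}. For $n=2$ we take $\rho(t)$ as in the proof of Theorem
\ref{thm1}.

\medskip
\noindent{\bf Proof of Theorem 1.2 (i) } If $n=2$, then $v\in L^8$ and Theorem \ref{thm1} applies. If
$n=3$, we may assume $\frac58<\alpha<1$. For $I(t)=\int_{\{|Q|>t\}}r|\omega||v|^2dx$ we have
$$
\int_0^1I(t)\,dt\le\int_Er|Q||\omega||v|^2dx\lesssim\int_E|x|^{1-4\alpha}\log(2+|x|)\,|\omega|\,dx .
$$
This is finite, because $4\alpha-1>\frac32$ and $\omega\in L^2$. We conclude by \eqref{out}, Corollary
\ref{cor1} and Lemma \ref{lem1}. \eop

\noindent{\bf Proof of Theorem 1.2 (ii) } We may assume $\frac n2<\beta<2$. With $\vartheta$ as in the
proof of Lemma \ref{lem3}, the field $\vartheta v$ tends to zero at infinity, its divergence has compact
support, and its curl is $O(|x|^{-\beta})$. The Helmholtz representation gives
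$$
|\vartheta v(x)|\lesssim\int_{\R^n}\frac{(1+|x'|)^{-\beta}}{|x-x'|^{n-1}}\,dx'\lesssim(1+|x|)^{1-\beta}.
$$
In particular \eqref{out} is available when $n=3$. We take $L=1/(t\ell^2)$, so that \eqref{a},
\eqref{b} and \eqref{c} hold as $t\to0$.

To verify \eqref{d}, consider the vector field $X=|x|^{-\beta}r^{-1}\nabla\psi$, which belongs to
$W^{1,1}_{\rm loc}(\overline E)$. We have $|X|=|x|^{-\beta}|v|=o(|x|^{1-n})$. From
$\dv(r^{-1}\nabla\psi)=\omega+(n-2)v_2/r$ we get
$$
|\dv X|\lesssim|x|^{-2\beta}\Big(1+(n-2)\frac{|x|}r\Big)\in L^1(E).
$$
Let $\psi_L=\max\{-2L,\min\{\psi,2L\}\}$. Since $X\cdot\nabla\psi=|x|^{-\beta}r|v|^2$, it follows that
\begin{align*}
\frac1L\int_{\{|\psi|<2L\}}r|\omega||v|^2dx&\lesssim\frac1L\int_EX\cdot\nabla\psi_L\,dx\\
&=\int_{\partial E}\frac{\psi_L}L\,X\cdot\nu\,dS-\int_E\frac{\psi_L}L\,\dv X\,dx .
\end{align*}
We have $|\psi_L|/L\le2$, and $\psi_L/L\to0$ pointwise as $L\to+\infty$. So the right-hand side tends to
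zero by dominated convergence. Proposition \ref{pro1} and Lemma \ref{lem1} complete the proof. \eop

\subsection{Proof of Theorem 1.3}

\noindent{\bf Proof of Theorem 1.3 } Replacing $v(x)$ by $\lambda^{-1}v(x/\lambda)$, we may assume
$\lambda=1$. Since $v$ is bounded, so are all its derivatives. The function $\Gamma=rv_\theta$ satisfies
$|\Gamma|\lesssim r$ and
\begin{equation}\label{Gam}
v\cdot\nabla\Gamma=r^2\dv(r^{-2}\nabla\Gamma)\qquad\text{for}\quad r>0 .
\end{equation}
Let $\psi(r,z)=\int_0^rs\,v_z(s,z)\,ds$. Then $\nabla\psi=r(v_ze_r-v_re_z)$ and $v\cdot\nabla\psi=0$. By
\eqref{near} there is $R_1\ge1$ such that
$$
2\psi=r^2(1+O(\eps_0)),\qquad\nabla\psi=r(e_r+O(\eps_0))\qquad\text{for}\quad r\ge R_1 .
$$
Here and below the constants in $O(\eps_0)$ are absolute. On $\{r\ge R_1\}$ the weight $w=(2\psi)^{-5}$
therefore satisfies
\begin{equation}\label{w}
v\cdot\nabla w=0,\qquad w=\frac{1+O(\eps_0)}{r^{10}},\qquad
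\frac{\nabla(r^2w)}{r^2}=\frac{-8e_r+O(\eps_0)}{r^{11}} .
\end{equation}
We set
$$
m=\sup_{\{r\le R_1\}}|\Gamma|,\qquad\Phi(s)=(|s|-m)_+^6,\qquad\Lambda=(|\Gamma|-m)_+^3 .
$$
Then $\Lambda=0$ for $r\le R_1$, and $\Lambda+|\nabla\Lambda|\lesssim r^3$. Let $\zeta_k=\zeta_k(z)$ be a
cut-off function with $0\le\zeta_k\le1$, $\zeta_k=1$ for $|z|\le k$, $\zeta_k=0$ for $|z|\ge k+1$, and
$|\zeta_k'|\le2$. We multiply \eqref{Gam} by $\Phi'(\Gamma)w\zeta_k$ and integrate over $\R^3$. All
integrands and fluxes are $O(r^{-4})$, so we may integrate by parts. This gives
\begin{align}
\frac{10}3\int_{\R^3}|\nabla\Lambda|^2w\zeta_k\,dx
&+\int_{\R^3}\nabla\Lambda^2\cdot\frac{\nabla(r^2w)}{r^2}\,\zeta_k\,dx\nonumber\\
&=\int_{\R^3}\big(v_z\Lambda^2-\partial_z\Lambda^2\big)w\zeta_k'\,dx .\label{L6}
\end{align}
Let $X_k=\int_{\R^3}|\nabla\Lambda|^2r^{-10}\zeta_k\,dx$ and $Y_k=\int_{\R^3}\Lambda^2r^{-12}\zeta_k\,dx$.
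An integration by parts in $r$ shows that
$$
10Y_k=\int_{\R^3}r^{-11}\partial_r\Lambda^2\,\zeta_k\,dx\le2(X_kY_k)^{\frac12},
\qquad\text{and so}\qquad25Y_k\le X_k .
$$
By \eqref{w}, the left-hand side of \eqref{L6} equals $\frac{10}3X_k-80Y_k+O(\eps_0)X_k$. Since
$\frac{10}3-\frac{80}{25}=\frac2{15}$, it is at least $\frac1{10}X_k$ if $\eps_0$ is small enough.
Consequently
\begin{equation}\label{Y}
Y_k\lesssim\int_{\{k<|z|<k+1\}}\Lambda r^{-7}dx .
\end{equation}
The right-hand side is bounded uniformly in $k$, so $\Lambda r^{-6}\in L^2(\R^3)$. For fixed $R$, the
part of the integral in \eqref{Y} over $\{r<R\}$ then tends to zero as $k\to\infty$. The part over
$\{r\ge R\}$ is $\lesssim R^{-2}$. Hence $Y_k\to0$. This means that $\Lambda\equiv0$, that is,
$|\Gamma|\le m$ in $\R^3$.

Suppose $m>0$. Choose points $(r_j,z_j)$ with $r_j\le R_1$ and $|\Gamma(r_j,z_j)|\to m$. Since
$|\Gamma|\lesssim r$, the $r_j$ stay away from zero. A subsequence of the translates
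$v(\cdot+z_je_z)$ converges locally smoothly. For the limit solution, $|\Gamma|$ attains its maximum $m$
at a point off the axis. By the strong maximum principle for \eqref{Gam} it equals $m$ throughout
$\{r>0\}$, which contradicts $|\Gamma|\lesssim r$.

Thus $v_\theta\equiv0$. By \cite[Theorem 5.2]{KNSS}, a bounded axially symmetric weak solution without
swirl of the Navier-Stokes equations in $\R^3\times(-\infty,0)$ is independent of $x$. Hence $v$ is
constant.

Finally, if $v(x)\to v_\infty\ne0$, then $v$ is bounded, and axial symmetry forces
$v_\infty=\lambda e_z$ for some $\lambda\neq0$. So \eqref{near} holds, and $v\equiv v_\infty$. \eop

\end{document}
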